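\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Main Question}

\newcommand{\s}{\mathbf{s}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\tildeopt}{\widetilde{\opt}}
\newcommand{\eq}{\textnormal{\textsc{Eq}}}

\begin{document}

\title{Price of Anarchy of Simultaneous Auctions with\\ Interdependent Values: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eden, Feldman, Talgam-Cohen and Zviran bounded the Bayesian price of anarchy of simultaneous privatized second-price auctions with $m$ items and $n\ge m$ unit-demand agents whose values are interdependent. Their bound, under no-overbidding, is $O(d\max\{\gamma,c\}^2)$, where $d$ measures knowledge asymmetry, $\gamma$ heterogeneity, and $c$ the violation of single-crossing. We give a self-contained proof of about one page, which establishes one inequality for each agent--item pair and sums it over a matching. The proof uses neither single-crossing nor submodularity, and it yields the stronger bound $d(2\gamma+3)$. An example shows that this bound is tight up to a factor of $5/2$.
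\end{abstract}

\section{Introduction}

We consider selling several items to unit-demand agents by running a separate auction for each item. When values are private and independent, the equilibria of such simultaneous auctions obtain a constant fraction of the optimal welfare \citep{CKS16,FFGL13}. Under arbitrary correlation, the \emph{Bayesian price of anarchy} (B-PoA) can grow polynomially with the number of agents \citep{BR11,FFGL13}.

A structured form of correlation arises from \emph{interdependent values} \citep{MW82}: each agent observes a signal, and her value depends on everybody's signals. The main theorem of \citet[Theorem~4.7]{EFTZ} gives a multi-item guarantee in this model.\footnote{Statement numbers refer to the arXiv version. That paper also contains single-item bounds and an impossibility result for $m\gg n$, which we do not revisit.} Their auction ranks agents by \emph{privatized} values, in which the signals of all other agents are set to zero. They compare its equilibria to the optimal welfare under \emph{truncated} values, in which only the most influential of those signals is set to zero. One of their examples illustrates both notions.

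\begin{example}[Resale]
Let agent $i$ value item $\ell$ at $s_{i\ell}+\beta\sum_{j\ne i}s_{j\ell}$, with $\beta\in(0,1)$. Her privatized value is $s_{i\ell}$. Her truncated value is her true value minus $\beta\max_{j\ne i}s_{j\ell}$, so it may far exceed anything the auction sees.
\end{example}

\begin{question*}
Is there a short, direct reason why an auction that ignores interdependence approximates the truncated optimum?
\end{question*}

\subsection{Challenges}

An agent knows neither her own values nor the item she should receive. \citet{EFTZ} handle this by splitting the benchmark into a part due to the agents' own signals and a part due to the signals of others. For the first part, each agent samples a fictitious market and bids on her optimal item in it. For the second, agent $\ell$ is designated to bid on item $\ell$. The item's optimal owner is compared with the designated agent, who is then compared with the actual winner. Each comparison loses a factor of order $\max\{\gamma,c\}$. Both use approximate single-crossing, and the first also uses submodularity. In all, the proof rests on six auxiliary statements (Lemma~3.5, Corollary~3.6 and Lemmas~4.8--4.11 there).

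\subsection{Our Results}

\paragraph{A Short Proof.}
We show that for $n\ge m$ the B-PoA is at most $d(2\gamma+3)$ (Theorem~\ref{thm:main}). This implies the theorem of \citet{EFTZ}, with fewer hypotheses and linear rather than quadratic dependence on $\gamma$.

The main observation is that truncation allows us to zero out \emph{the winner's} signal. The optimal owner can then be compared directly with the winner, by moving only the signals of third parties, and these are exactly the signals that heterogeneity controls. No deviation is needed for this step unless the item is unsold, in which case anyone can take it for free. We also dispense with the sampled market: our inequality holds for all agent--item pairs at once, so no agent has to guess her optimal item.

\paragraph{Tightness.}
For all $\gamma\ge1$ and $d>1$, the B-PoA is at least $d(\gamma+1)$, even for linear single-crossing valuations (Theorem~\ref{thm:lower}). It is therefore $\Theta(d\gamma)$.

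\subsection{Related Work}

\paragraph{Interdependent Values.}
The closest work is \citet{EFTZ}, whose proof is the only earlier one we know of. The auction, the benchmark, and the notions of heterogeneity and no-overbidding are theirs. We also borrow from them the separation of own signals from others' signals, the use of all-in deviations in this setting, and the idea of raising signals one at a time (their Lemma~3.5). The new step is the direct comparison with the winner in Lemma~\ref{lem:other}. No result of theirs is used without proof.

\paragraph{Simultaneous Auctions.}
Deviating to a truthful bid on a target bundle goes back to \citet{CKS16}, and underlies the smoothness analyses surveyed by \citet{RST17}. Using expected highest bids as item prices appears in \citet[Theorem~8.2]{HKMN11}, and \citet{FFGL13} work with the whole price distribution. Lemma~\ref{lem:self} is this standard private-values argument.

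\paragraph{Duality.}
Our summation is weak duality for bipartite matching. Constructing dual solutions from equilibria was developed by \citet{KM15}, and by \citet{Nguyen17} for Bayesian auctions.

\section{Preliminaries}

\subsection{Basic Problem Setting}

There are $n\ge2$ agents and $m$ items. Agent $i$ privately observes $s_i=(s_{i1},\dots,s_{im})$, where each coordinate ranges over an interval of $\mathbb{R}_{\ge0}$ containing $0$.\footnote{The auction and the benchmark both evaluate valuations at zeroed signals. We need only that the valuations, with their monotonicity and heterogeneity, extend to such profiles.} The vectors $s_1,\dots,s_n$ are independent, and the coordinates of one vector may be correlated. We write $\s_{-i\ell}$ for the signals about item $\ell$ held by agents other than $i$.

Agent $i$'s value for item $\ell$ is $v_{i\ell}(\s)=v_{i\ell}(s_{i\ell},\s_{-i\ell})$, a public, nonnegative, weakly increasing function of the signals about that item. Agents are unit-demand: $v_i(T;\s)=\max_{\ell\in T}v_{i\ell}(\s)$, and the empty set is worth $0$.

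\begin{definition}[Heterogeneity]
For $\gamma\ge1$, the valuations are \emph{$\gamma$-heterogeneous} if the following holds for every item $\ell$, agent $h$ and agents $i,j\ne h$. At any profile, raising $s_{h\ell}$ increases $v_{i\ell}$ by at most $\gamma$ times as much as it increases $v_{j\ell}$.
\end{definition}

For comparison, \emph{$c$-single-crossing} requires that raising $s_{h\ell}$ increase every $v_{i\ell}$ by at most $c$ times as much as it increases $v_{h\ell}$; \emph{single-crossing} is the case $c=1$. \emph{Submodularity} requires that the effect of $s_{h\ell}$ on $v_{h\ell}$ weakly decrease as the other signals grow. Our upper bound assumes neither.

\begin{definition}[Privatized and truncated values]
These are, respectively,
\[
\hat v_{i\ell}(t)=v_{i\ell}(t,\zero_{-i\ell})
\qquad\text{and}\qquad
\tilde v_{i\ell}(\s)=\min_{j\ne i}v_{i\ell}(0_{j\ell},\s_{-j\ell}).
\]
\end{definition}

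By monotonicity, $\hat v_{i\ell}(s_{i\ell})$ and $\tilde v_{i\ell}(\s)$ are at most $v_{i\ell}(\s)$. Let $\opt<\infty$ and $\tildeopt$ be the expected weights of a maximum-weight agent--item matching under the weights $v_{i\ell}(\s)$ and $\tilde v_{i\ell}(\s)$, respectively. \emph{Limited knowledge asymmetry} with parameter $d$ means that $\opt\le d\cdot\tildeopt$.

\subsection{The Mechanism}

In \emph{simultaneous privatized second-price auctions}, each agent $i$ reports a signal $b_{i\ell}$ for each item $\ell$, and chooses the items in whose auctions she participates. Item $\ell$ goes to a participant with the highest \emph{privatized bid} $\hat v_{i\ell}(b_{i\ell})$, with ties broken by any rule. The winner pays the highest privatized bid among the other participants, or $0$ if there are none. An item is unsold exactly when it has no participants. Agent $i$'s utility $u_i$ is her value for the set $X_i$ that she wins, minus her payments.

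\subsection{Price of Anarchy Background}

A strategy maps an agent's signal vector to a distribution over reports, and agents randomize independently. A profile $\sigma$ is a \emph{Bayes-Nash equilibrium} (BNE) if no agent $i$, given $s_i$, can raise her expected utility by changing her report. Its welfare is $\eq(\sigma)=\E[\sum_i v_i(X_i;\s)]$.

\begin{definition}[No-overbidding]
A profile $\sigma$ satisfies \emph{no-overbidding} (NOB) if for every $i$ and $s_i$,
\[
\E\Big[\sum_{\ell\in X_i}v_{i\ell}(b_{i\ell},\s_{-i\ell})\ \Big|\ s_i\Big]\le \E\big[v_i(X_i;\s)\mid s_i\big].
\]
\end{definition}

The B-PoA of a class of settings is the supremum of $\opt/\eq(\sigma)$ over these settings and their BNEs satisfying NOB.

\section{Multiple Items: A Positive Result}

\paragraph{Intuition.}
The part of a truncated value that comes from the agent's own signal behaves like an independent private value, so it is covered by her utility plus the item's expected price. The rest comes from third parties. Up to a factor of $\gamma$, it is enjoyed by whoever else holds the item.

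\paragraph{Theorem Statement.}
The argument applies to any number of items.

\begin{theorem}\label{thm:main}
For unit-demand agents with $\gamma$-heterogeneous valuations, every BNE $\sigma$ of simultaneous privatized second-price auctions that satisfies NOB has
\[
\tildeopt\le\Big(3+\gamma+\gamma\,\frac mn\Big)\eq(\sigma).
\]
In particular, if $n\ge m$ and $\opt\le d\cdot\tildeopt$, then the B-PoA is at most $d(2\gamma+3)$.
\end{theorem}

Fix such a $\sigma$, draw signals and equilibrium reports, and define the following random variables:
\begin{itemize}
\item $V_i=v_i(X_i;\s)$ is agent $i$'s value, and $U_i=\E[u_i\mid s_i]$ is her interim utility.
\item $W_\ell=v_{j\ell}(b_{j\ell},\s_{-j\ell})$ if item $\ell$ is won by agent $j$, and $W_\ell=0$ if it is unsold.
\item $D_{i\ell}$ is agent $i$'s utility if she alone deviates and goes \emph{all-in} for $\ell$, that is, participates only for $\ell$ and reports $s_{i\ell}$.\footnote{This report satisfies NOB, so the proof also applies if only NOB deviations are allowed.}
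\end{itemize}
Since payments are nonnegative, and by NOB and the equilibrium condition, respectively,
\begin{equation}\label{eq:basic}
\sum_i\E[U_i]\le\sum_i\E[V_i]=\eq(\sigma),
\qquad
\sum_\ell\E[W_\ell]\le\eq(\sigma),
\qquad
\E[D_{i\ell}\mid s_i]\le U_i.
\end{equation}
The theorem follows from two lemmas, proved in Sections~\ref{sec:self} and~\ref{sec:other}.

\begin{lemma}\label{lem:self}
For every agent $i$ and item $\ell$, we have $D_{i\ell}\ge0$, $U_i\ge0$, and
\[
\hat v_{i\ell}(s_{i\ell})\le U_i+\E[W_\ell].
\]
\end{lemma}

\begin{lemma}\label{lem:other}
For all agents $i,k$ and every item $\ell$, in every realization,
\[
\tilde v_{i\ell}(\s)\le \hat v_{i\ell}(s_{i\ell})+V_i+\gamma W_\ell+\gamma D_{k\ell}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be an agent minimizing $\E[U_k]$. By \eqref{eq:basic}, $\E[D_{k\ell}]\le\E[U_k]\le\eq(\sigma)/n$ for every $\ell$. The two lemmas give, for all pairs $(i,\ell)$,
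\[
\tilde v_{i\ell}(\s)\le\big(U_i+V_i\big)+\big(\E[W_\ell]+\gamma W_\ell+\gamma D_{k\ell}\big).
\]
Both brackets are nonnegative. The first does not involve $\ell$, and the second does not involve $i$. A matching uses each agent and each item at most once, so summing over a maximum-weight matching and taking expectations yields
\[
\tildeopt\le\sum_i\E[U_i+V_i]+(1+\gamma)\sum_\ell\E[W_\ell]+\gamma\sum_\ell\E[D_{k\ell}]
\le\Big(2+(1+\gamma)+\gamma\,\frac mn\Big)\eq(\sigma).\qedhere
\]
\end{proof}

\subsection{Bounding the Agent's Own Contribution}\label{sec:self}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
Let $P$ be the highest privatized bid on $\ell$ among participants other than $i$, or $0$ if there are none. The winner has the highest privatized bid overall, and by monotonicity that bid is at most $W_\ell$. Hence $P\le W_\ell$.

If $i$ goes all-in and wins, then $D_{i\ell}=v_{i\ell}(\s)-P\ge\hat v_{i\ell}(s_{i\ell})-P\ge0$. If she loses, then $D_{i\ell}=0\ge\hat v_{i\ell}(s_{i\ell})-P$. Thus $D_{i\ell}\ge0$, and $U_i\ge0$ by \eqref{eq:basic}. Moreover, $P$ depends only on the other agents' reports, so it is independent of $s_i$. Therefore
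\[
U_i\ge\E[D_{i\ell}\mid s_i]\ge\hat v_{i\ell}(s_{i\ell})-\E[P]\ge\hat v_{i\ell}(s_{i\ell})-\E[W_\ell].\qedhere
\]
\end{proof}

\subsection{Bounding the Contribution of Others}\label{sec:other}

\begin{proof}[Proof of Lemma~\ref{lem:other}]
Take any $j\ne i$, and consider the profiles $\mathbf x=(s_{i\ell},\zero_{-i\ell})$ and $\mathbf y=(0_{j\ell},\s_{-j\ell})$. They satisfy $\mathbf x\le\mathbf y$ and agree in coordinates $i$ and $j$. Raise the remaining coordinates from $\mathbf x$ to $\mathbf y$ one at a time. Heterogeneity applies at each step, so
\[
v_{i\ell}(\mathbf y)-v_{i\ell}(\mathbf x)\le\gamma\big(v_{j\ell}(\mathbf y)-v_{j\ell}(\mathbf x)\big)\le\gamma\,v_{j\ell}(\mathbf y).
\]
By definition, $\tilde v_{i\ell}(\s)\le v_{i\ell}(\mathbf y)$ and $\hat v_{i\ell}(s_{i\ell})=v_{i\ell}(\mathbf x)$. Monotonicity now gives, for every possible report $t$ of agent $j$,
\begin{equation}\label{eq:compare}
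\tilde v_{i\ell}(\s)\le\hat v_{i\ell}(s_{i\ell})+\gamma\,v_{j\ell}(t,\s_{-j\ell}).
\end{equation}
All terms in the lemma are nonnegative, so it remains to ask who receives item $\ell$.

\textbf{Case 1:} Agent $i$ does. Then $\tilde v_{i\ell}(\s)\le v_{i\ell}(\s)\le V_i$.

\textbf{Case 2:} Some $j\ne i$ does. For $t=b_{j\ell}$, the last term of \eqref{eq:compare} is $\gamma W_\ell$.

\textbf{Case 3:} Nobody does. Then agent $k$ would win it for free by going all-in, so $D_{k\ell}=v_{k\ell}(\s)$. If $k=i$, this is at least $\tilde v_{i\ell}(\s)$. Otherwise, for $j=k$ and $t=s_{k\ell}$, the last term of \eqref{eq:compare} is $\gamma D_{k\ell}$.
\end{proof}

\section{Multiple Items: A Negative Result}

This section is not needed for Theorem~\ref{thm:main}; it shows that the bound has the right order in both parameters. As in \citet[Example~4.5 and Proposition~4.6]{EFTZ}, one agent takes all the items for free. We adjust the valuations so as to control $\gamma$ and $d$ separately.

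\begin{theorem}\label{thm:lower}
For all $\gamma\ge1$ and $d>1$, the B-PoA over $\gamma$-heterogeneous settings with $n=m$ and $\opt\le d\cdot\tildeopt$ is at least $d(\gamma+1)$. This holds even for linear single-crossing valuations, full information and pure equilibria.
\end{theorem}

\begin{proof}
Fix $0\le B<(d-1)(\gamma+1)$. Let $n=m$ be large enough that $A=n+4\gamma$ is at least $B$. Signals range over $[0,1]$, and all equal $1$ with probability one. Writing $\bar s_\ell=\frac1{n-1}\sum_{j\ge2}s_{j\ell}$, set
\[
v_{1\ell}(\s)=A\,s_{1\ell}+\bar s_\ell,
\qquad
v_{i\ell}(\s)=B\,s_{1\ell}+\gamma\,\bar s_\ell\quad(i\ge2).
\]
Comparing coefficients shows that these valuations are $\gamma$-heterogeneous and single-crossing.

Let agent $1$ participate for every item with privatized bid $2\gamma/(n-1)$, and let the others abstain. No other agent has a privatized bid above $\gamma/(n-1)$ available, so none can win by deviating. Agent $1$ gets her maximum value $A+1$ for free. This is therefore an equilibrium, with $\eq(\sigma)=A+1$. It satisfies NOB because $n\big(\frac{2\gamma}{n-1}+1\big)\le A$.

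Every perfect matching has value $\opt=A+1+(n-1)(B+\gamma)$. Also $\tilde v_{1\ell}\ge A$ and $\tilde v_{i\ell}\ge\gamma\frac{n-2}{n-1}$ for $i\ge2$, so $\tildeopt\ge A+(n-2)\gamma$. As $n\to\infty$,
\[
\frac{\eq(\sigma)}{n}\to1,
\qquad
\frac{\opt}{n}\to1+\gamma+B,
\qquad
\liminf\frac{\tildeopt}{n}\ge1+\gamma.
\]
Since $1+\gamma+B<d(\gamma+1)$, we have $\opt\le d\cdot\tildeopt$ for large $n$. Hence the B-PoA is at least $1+\gamma+B$. Letting $B$ tend to $(d-1)(\gamma+1)$ completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Bhawalkar and Roughgarden(2011)]{BR11}
K.~Bhawalkar and T.~Roughgarden.
Welfare guarantees for combinatorial auctions with item bidding.
In \emph{SODA}, 2011.

\bibitem[Christodoulou et~al.(2016)]{CKS16}
G.~Christodoulou, A.~Kov\'acs, and M.~Schapira.
Bayesian combinatorial auctions.
\emph{Journal of the ACM}, 63(2), 2016.

\bibitem[Eden et~al.(2020)]{EFTZ}
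A.~Eden, M.~Feldman, I.~Talgam-Cohen, and O.~Zviran.
Price of anarchy of simple auctions with interdependent values.
arXiv:2011.00498, 2020. Conference version in \emph{AAAI}, 2021.

\bibitem[Feldman et~al.(2013)]{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
Simultaneous auctions are (almost) efficient.
In \emph{STOC}, 2013. arXiv:1209.4703.

\bibitem[Hassidim et~al.(2011)]{HKMN11}
A.~Hassidim, H.~Kaplan, Y.~Mansour, and N.~Nisan.
Non-price equilibria in markets of discrete goods.
arXiv:1103.3950, 2011.

\bibitem[Kulkarni and Mirrokni(2015)]{KM15}
J.~Kulkarni and V.~Mirrokni.
Robust price of anarchy bounds via LP and Fenchel duality.
In \emph{SODA}, 2015.

\bibitem[Milgrom and Weber(1982)]{MW82}
P.~Milgrom and R.~Weber.
A theory of auctions and competitive bidding.
\emph{Econometrica}, 50(5):1089--1122, 1982.

\bibitem[Nguyen(2017)]{Nguyen17}
Nguyen Kim Thang.
Game efficiency through linear programming duality.
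arXiv:1708.06499, 2017.

\bibitem[Roughgarden et~al.(2017)]{RST17}
T.~Roughgarden, V.~Syrgkanis, and \'E.~Tardos.
The price of anarchy in auctions.
\emph{Journal of Artificial Intelligence Research}, 59:59--101, 2017.

\end{thebibliography}

\end{document}
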